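\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathbf c}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hy}[1]{(\mathscr H_{#1})}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence along H\"older curves]{The Schr\"odinger equation along H\"older curves on Damek--Ricci spaces: general data and exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson's problem asks how much Sobolev regularity forces a solution of the Schr\"odinger equation to converge almost everywhere to its initial datum. On Damek--Ricci spaces, Dewan proved convergence along $\alpha$-H\"older curves, $\alpha\ge1/2$, for radial data in $H^{1/4}$. We remove both the radial symmetry and the restriction on $\alpha$.

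In dimension $n$, we prove convergence for $\alpha\ge1/2$ and arbitrary data in $H^\beta$, $\beta>n/(2(n+1))$. This improves on the known exponent $1/2$ even for vertical lines in real hyperbolic space. For radial data and every $\alpha\in(0,1]$, convergence holds if and only if $\beta\ge1/4$ and $\beta>1/2-\alpha$. For arbitrary data, with $\alpha\le1/4$ and $\alpha<1/n$, it holds if and only if $\beta>n(1/2-\alpha)$. The Euclidean analogues also hold, and they settle the endpoint in a theorem of Cho, Lee and Vargas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson's problem concerns the Schr\"odinger equation
\[
i\,\partial_tu=\Delta u\quad\text{on }\R^n\times\R,\qquad u(\cdot,0)=f,
\]
and asks for which $\beta$ one has $u(x,t)\to f(x)$ almost everywhere as $t\to0$, for every $f\in H^\beta(\R^n)$. For $n=1$ the answer is $\beta\ge1/4$ \cite{C,DK}. For $n\ge2$, the condition $\beta>n/(2(n+1))$ is sufficient by Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}, and this exponent cannot be lowered \cite{B}. The endpoint has recently been announced in \cite{OA}.

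Let $S$ be a Damek--Ricci space of dimension $n\ge2$, real hyperbolic spaces included. Write $e$ for its identity, $d$ for its distance, $A$ for its radial volume density and $\Delta$ for its Laplace--Beltrami operator, and let $H^\beta(S)=(1-\Delta)^{-\beta/2}L^2(S)$. For radial data the threshold in Carleson's problem is $1/4$ \cite{D1,DR}. Much less is known for general data. On $\mathbb H^n$ the condition $\beta>1/2$ suffices \cite{WZ}, and on $\mathbb H^2$ so does $\beta=1/2$ \cite{D3}. See \cite{D4} for a recent discussion of this problem.

We study convergence along families of curves $t\mapsto\gamma_x(t)$ with $\gamma_x(0)=x$. On the line, Cho--Lee--Vargas \cite{CLV} treated curves that are $\alpha$-H\"older in $t$ and bilipschitz in $x$. They proved convergence for $\beta>\max\{1/4,1/2-\alpha\}$, which is sharp up to the endpoint; see \cite{JK} for a recent account. Ding--Niu \cite{DN} reached $\beta=1/4$ for $\alpha\ge1/2$. On $\R^n$, the condition $\beta>n/(2(n+1))$ suffices for several classes of curves with $\alpha\ge1/2$ \cite{CM,M}. For the model curves $x+(t^{\alpha_1},\dots,t^{\alpha_n})$ with $\alpha=\min\alpha_j<1/2$, the critical exponent is $\max\{1/2-\alpha,n/(2(n+1))\}$ \cite{MSV}.

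On $S$, Dewan \cite{D2} considered families for which $d(e,\gamma_x(t))=\rho(s,t)$ depends only on $s=d(e,x)$ and $t$, and
\begin{align*}
\Hy1\quad&|\rho(s,t)-\rho(s,t')|\le C_1|t-t'|^\alpha,\\
\Hy2\quad&C_2|s-s'|\le|\rho(s,t)-\rho(s',t)|\le C_3|s-s'|.
\end{align*}
For $\alpha\in[1/2,1]$ and radial $f\in\dot H^{1/4}(S)$, he proved a maximal estimate on annuli for short times, and deduced almost everywhere convergence. For general data the corresponding conditions are
\begin{align*}
\Hy3\quad&d(\gamma_x(t),\gamma_x(t'))\le C_1|t-t'|^\alpha,\\
\Hy4\quad&C_2\,d(x,x')\le d(\gamma_x(t),\gamma_{x'}(t))\le C_3\,d(x,x').
\end{align*}
We call $\gamma$ \emph{radially $\alpha$-admissible} if $\Hy1$ and $\Hy2$ hold near each $(s_0,0)$ with $s_0>0$. We call it \emph{$\alpha$-admissible} if $\Hy3$ and $\Hy4$ hold near each $(x_0,0)$. Throughout, $0<\alpha\le1$ and $\beta\ge0$.

To evaluate solutions on curves, put $S_t^\ep f=e^{(\ep-it)\Delta}f$, and define $S_tf(x)=\lim_{\ep\downarrow0}S_t^\ep f(x)$ wherever the limit exists. If $e^{-it\Delta}f$ has a continuous representative, this definition recovers it at every point. We say that \emph{convergence holds for $f$ along $\gamma$} if, for almost every $x$, the value $S_tf(\gamma_x(t))$ exists for all small $|t|$ and tends to $f(x)$ as $t\to0$. Given $0<T<\infty$, set
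\[
M_\gamma f(x)=\sup_{0<\ep\le1,\ |t|\le T}|S_t^\ep f(\gamma_x(t))|.
\]

Our main result requires no symmetry. Define
\begin{equation}\label{exponents}
\begin{split}
a&=\min\big\{n,\ \max\{2n\alpha,\ n+2-1/\alpha\}\big\},\\
\beta_n(\alpha)&=\min\Big\{\frac{n(n+1-a)}{2(n+1)},\ \max\Big\{\frac{n-a}2,\frac n4\Big\}\Big\}.
\end{split}
\end{equation}
In particular,
\[
\beta_n(\alpha)=\frac n{2(n+1)}\ \text{ if }\alpha\ge\frac12,\qquad
\beta_n(\alpha)=n\Big(\frac12-\alpha\Big)\ \text{ if }\alpha\le\min\Big\{\frac14,\frac1n\Big\}.
\]

\begin{theorem}\label{general}
Let $V\subset S$ be compact, and let $\gamma$ satisfy $\Hy3$ and $\Hy4$ on $V\times[-T,T]$. If $\beta>\beta_n(\alpha)$, then
\[
\|M_\gamma f\|_{L^2(V)}\lesssim\|f\|_{H^\beta(S)}\qquad\text{for all }f\in H^\beta(S).
\]
\end{theorem}

The key step is a version of the Du--Zhang fractal $L^2$ estimate for the phase $-d(x,y)^2/(4t)$. We follow their broad--narrow scheme \cite{DZ}, which builds on \cite{BG}; see also the exposition \cite{H}. We freeze coefficients on small sets, as in \cite{BHS}. Since $S$ has neither dilations nor Galilean symmetries, we use coordinates adapted to the geodesics issuing from a point. In these coordinates the Hamilton--Jacobi equation produces an exact paraboloid at every scale.

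For radial data we extend Dewan's maximal estimate to all $\alpha$, to balls and to arbitrary $T$.

\begin{theorem}\label{radial}
Let $\Hy1$ and $\Hy2$ hold on $[0,r]\times[-T,T]$. If $1/4\le\beta<1/2$ and $\beta>1/2-\alpha$, then for all radial $f\in H^\beta(S)$,
\[
\Big(\int_0^r|M_\gamma f(s)|^2A(s)\,ds\Big)^{1/2}\lesssim\|f\|_{\dot H^\beta(S)}.
\]
\end{theorem}

The first two of the following counter-examples lie exactly at the critical regularity. The third adapts the example of \cite{DK}.

\begin{theorem}\label{counter}
In each of the cases below there are a family $\gamma$ and a function $f\in H^\beta(S)$ such that $S_tf(x)$ is continuous on $S\times(0,\infty)$ and
\[
\limsup_{t\downarrow0}|S_tf(\gamma_x(t))|=\infty\qquad\text{for every }x\ne e.
\]
\begin{enumerate}
\item[(i)] $\alpha\le1/4$ and $\beta=1/2-\alpha$, with $f$ radial and $\gamma$ satisfying $\Hy1$ and $\Hy2$ globally.
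\item[(ii)] $\alpha<1/n$ and $\beta=n(1/2-\alpha)$, with $\gamma$ $\alpha$-admissible.
\item[(iii)] $\beta<1/4$, with $f$ radial and $\gamma_x(t)=x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] If $\beta>\beta_n(\alpha)$, convergence holds for all $f\in H^\beta(S)$ along all $\alpha$-admissible families.
\item[(b)] When $\alpha\le1/4$ and $\alpha<1/n$, the conclusion of \textup{(a)} holds if and only if $\beta>n(1/2-\alpha)$.
\item[(c)] Convergence holds for all radial $f\in H^\beta(S)$ along all radially $\alpha$-admissible families if and only if $\beta\ge1/4$ and $\beta>1/2-\alpha$.
\end{enumerate}
\end{corollary}

We now return to Euclidean space. The next theorem contains the complete analogue asked for in \cite[Section 6]{D2}, and decides the endpoint left open in \cite{CLV}.

\begin{theorem}\label{euclid}
Theorems \ref{general}--\ref{counter} and Corollary \ref{cor} hold with $\R^n$, $n\ge2$, in place of $S$. On $\R$, convergence holds for all $f\in H^\beta(\R)$ along all $\alpha$-admissible families if and only if $\beta\ge1/4$ and $\beta>1/2-\alpha$.
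\end{theorem}

Section 2 collects the tools. The counter-examples are constructed in Section 3. Theorems \ref{radial}, \ref{general} and \ref{euclid} are proved in Sections 4, 5 and 6 respectively. Section 7 describes what remains open.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on the space, the exponents, the constants $C_j$ and the fixed compact sets. Subscripts indicate further dependence.

\section{Preliminaries}

\subsection{Fourier analysis on $\R^n$}
For $n\ge2$ put
\[
p=\frac{2(n+1)}{n-1},\qquad q=\frac{2(n+1)}n.
\]
We need lower-dimensional decoupling, as used in \cite{DZ}, for functions with values in a separable Hilbert space $H$.

\begin{lemma}\label{dec}
Let $\mathfrak q$ be a positive definite quadratic form on $\R^n$ with eigenvalues $\asymp1$. Let $\{\omega_\theta\}$ be a $K^{-1}$-separated subset of the unit cube lying within $O(K^{-1})$ of an affine hyperplane. Suppose that $F_\theta\in L^p(\R^{n+1};H)$ has Fourier support in
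\[
\{(\zeta',\zeta'')\in\R^n\times\R:\ |\zeta'-\omega_\theta|\lesssim K^{-1},\ |\zeta''-\mathfrak q(\zeta')|\lesssim K^{-2}\}.
\]
Then $\|\sum_\theta F_\theta\|_p^2\lesssim_\delta K^\delta\sum_\theta\|F_\theta\|_p^2$ for every $\delta>0$.
\end{lemma}

\begin{proof}
After an affine change of frequency variables, $\mathfrak q=|\cdot|^2$ and the hyperplane is $\{\zeta_n'=0\}$. Freeze the $n$-th physical variable. The Fourier supports then lie in $O(K^{-2})$-neighbourhoods of boundedly overlapping $O(K^{-1})$-caps of the paraboloid in $\R^n$. The Bourgain--Demeter theorem \cite{BD} gives the inequality on each slice, since its critical exponent in $\R^n$ is $p$. Minkowski's inequality completes the scalar case.

In general, apply the scalar case to $\sum_j\mathfrak g_j\langle F_\theta,e_j\rangle$, where $(e_j)$ is an orthonormal basis and the $\mathfrak g_j$ are independent standard complex Gaussians. Then take $L^{p/2}$ norms in the probability space and use the triangle inequality.
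\end{proof}

We also use the variable coefficient multilinear restriction theorem.

\begin{lemma}[{\cite[Theorem 6.2]{BCT}}]\label{bct}
For $0\le i\le n$ let
\[
\mathcal T_ig(u)=\int e^{iR\Psi_i(u,\omega)}\chi_i(u,\omega)g(\omega)\,d\omega,
\]
where $\Psi_i$ is real and smooth and $\chi_i\in C_c^\infty(\R^{n+1}\times\R^n)$. Suppose that the $n+1$ vectors $\bigwedge_{j=1}^n\partial_{\omega_j}\partial_u\Psi_i(u,\omega^{(i)})$ have determinant at least $\nu>0$ in modulus whenever $(u,\omega^{(i)})\in\operatorname{supp}\chi_i$ for all $i$. Then, for $R\ge1$ and $\delta>0$,
\[
\Big\|\prod_i|\mathcal T_ig_i|^{\frac1{n+1}}\Big\|_q\le CR^{\delta-n/2}\prod_i\|g_i\|_2^{\frac1{n+1}}.
\]
The constant depends only on $n,\delta,\nu$, the cutoffs, and bounds for finitely many derivatives of the phases.
\end{lemma}

\subsection{Damek--Ricci spaces and spherical analysis}
Our references are \cite{ADY,APV,A}, and \cite{ST} for real hyperbolic spaces. The space $S$ is homogeneous, simply connected and nonpositively curved. Hence every exponential map is a diffeomorphism and $d^2$ is smooth. We identify $S$ with $\R^n$ through normal coordinates at $e$. On bounded sets, the Riemannian distance and volume are comparable to the Euclidean ones, and $A(s)\asymp s^{n-1}$.

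Let $Q$ be the homogeneous dimension and $D=(-\Delta-Q^2/4)^{1/2}$, and put $\|f\|_{\dot H^\beta}=\|D^\beta f\|_2$. Let $\varphi_\lambda$ be the spherical functions. We absorb the Plancherel constant into the Harish-Chandra function $\cc$, so that for radial $f$
\[
f(s)=\int_0^\infty\widehat f(\lambda)\varphi_\lambda(s)|\cc(\lambda)|^{-2}d\lambda,\qquad
\|f\|_2^2=\int_0^\infty|\widehat f(\lambda)|^2|\cc(\lambda)|^{-2}d\lambda.
\]
On general functions, a multiplier $\mathfrak m(D)$ has the kernel $k(d(x,y))$, where $\widehat k=\mathfrak m$. If $f\in H^\infty=\bigcap_\beta H^\beta$, then $S_t^\ep f(x)$ is bounded and continuous in $(x,t,\ep)\in S\times\R\times[0,1]$.

The density $|\cc|^{-2}$ is locally bounded. By Stirling's formula, $\cc^{\pm1}$ and $|\cc|^{\pm1}$ are symbols of order $\mp(n-1)/2$ on $\lambda\ge1/4$, and
\begin{equation}\label{cfun}
\cc(\lambda)=C(i\lambda)^{-\frac{n-1}2}(1+O(\lambda^{-1})),\qquad\cc(-\lambda)=\overline{\cc(\lambda)}.
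\end{equation}
The function $\varphi_\lambda$ is the spherical mean of $e^{(i\lambda-Q/2)\mathfrak b}$, where $\mathfrak b$ is a Busemann function with $\mathfrak b(e)=0$. Since $|\mathfrak b(x)|\le d(e,x)$,
\begin{equation}\label{mean}
\varphi_\lambda(s)=\int_{-s}^se^{i\lambda v}\,d\nu_s(v),\qquad|\partial_\lambda^j\varphi_\lambda(s)|\le s^j,
\end{equation}
where $\nu_s$ is a positive measure of mass $\varphi_0(s)\le1$.

For $s\ge1/2$ and $\lambda\ge1/4$, the Harish-Chandra expansion and the coefficient bounds of \cite[Lemma 1]{APV} give
\begin{equation}\label{hc}
\begin{gathered}
\varphi_\lambda(s)=CA(s)^{-1/2}\sum_\pm\cc(\pm\lambda)e^{\pm i\lambda s}\big(1+r_\pm(\lambda,s)\big),\\
|\partial_\lambda^j\partial_s^lr_\pm(\lambda,s)|\lesssim_{j,l}\lambda^{-1-j}.
\end{gathered}
\end{equation}
For $s\le2$ and $\lambda s\ge1$, \cite[Theorem 3.1]{A} gives
\[
\varphi_\lambda(s)=C\Big(\frac{s^{n-1}}{A(s)}\Big)^{1/2}\frac{J_{(n-2)/2}(\lambda s)}{(\lambda s)^{(n-2)/2}}+O\big(s^2(\lambda s)^{-\frac{n+1}2}\big).
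\]
Combine these two expansions with \eqref{cfun} and the asymptotics of Bessel functions, and use $|\varphi_\lambda|\le1$ when $\lambda s\le1$. For $\lambda\ge1$ and $s$ in a bounded subset of $(0,\infty)$ we obtain
\begin{equation}\label{cos}
A(s)^{1/2}|\cc(\lambda)|^{-1}\varphi_\lambda(s)=c_1\cos(\lambda s-\vartheta)+O\big((1+\lambda s)^{-1}\big),
\end{equation}
where $c_1>0$ and $\vartheta=(n-1)\pi/4$. The two expansions give the same $c_1$ because their ranges overlap.

\subsection{An oscillatory integral}
The following is a variant of a classical estimate; compare \cite{BBCR,DN}.

\begin{lemma}\label{osc}
Let $1/4\le\beta<1/2$. Uniformly in $\ep>0$ and $X,\tau\in\R$,
\[
\Big|\int_1^\infty e^{i(X\lambda+\tau\lambda^2)-\ep\lambda^2}\lambda^{-2\beta}d\lambda\Big|\lesssim(|X|+|\tau|^{1/2})^{2\beta-1}.
\]
\end{lemma}

\begin{proof}
We prove this with an arbitrary lower limit $\lambda_0\ge0$. By scaling we may then assume $|X|+|\tau|^{1/2}=1$. The range $\lambda\le1$ contributes $O(1)$. On $\lambda\ge1$ the amplitude is decreasing and at most $1$.

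If $|\tau|\ge1/4$, use van der Corput's second derivative test. Otherwise $|X|\ge1/2$. Outside $[|X|/(4|\tau|),|X|/|\tau|]$, the derivative of the phase is monotone and at least $1/4$ in modulus, so this part is $O(1)$. On that interval, the second derivative test gives $O(|\tau|^{2\beta-1/2})=O(1)$.
\end{proof}

\section{Counter-examples at the critical regularity}

We treat (i) and (ii) together, putting $m=1$ in case (i) and $m=n$ in case (ii). Let $\kappa=m\alpha\in(0,1)$, so that $\beta=m/2-\kappa$. We shall make the solution large at one point for a Cantor set of times, and steer a whole cube of initial points through that point at those times. The first step rests on the classical fact that a regular set of dimension $\kappa$ has zero $\kappa$-capacity.

\begin{lemma}\label{block}
Let $E\subset(0,\infty)$ be compact and carry a probability measure $\nu$ with $\nu([t-r,t+r])\asymp r^\kappa$ for $t\in E$ and $0<r\le1$. Let $x_0\in S$, with $x_0\ne e$ in case \textup{(i)}. Then there are $f_\ep\in H^\infty$, radial in case \textup{(i)}, such that as $\ep\to0$,
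\[
\|f_\ep\|_{H^\beta}\to0,\qquad\inf_{t\in E}|S_tf_\ep(x_0)|\to\infty,
\]
and $S_tf_\ep(x)\to0$ uniformly on compact subsets of $S\times(\max E,\infty)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\log(1/\ep)$ and
\[
W_\ep(\tau)=\int_0^\infty\lambda^{2\kappa-1}e^{-(\ep-i\tau)\lambda^2}d\lambda=\tfrac12\Gamma(\kappa)(\ep-i\tau)^{-\kappa}.
\]
Since $\kappa<1$, we have $\operatorname{Re}W_\ep(\tau)\asymp|W_\ep(\tau)|\asymp(\ep+|\tau|)^{-\kappa}$. Hence
\begin{equation}\label{log}
\int\operatorname{Re}W_\ep(t-t')\,d\nu(t')\asymp\int|W_\ep(t-t')|\,d\nu(t')\asymp\Lambda\qquad(t\in E).
\end{equation}
Let $\eta$ be a smooth cutoff equal to $0$ for $\lambda\le1$ and to $1$ for $\lambda\ge2$, and set
\[
h_\ep(\lambda)=\eta(\lambda)\lambda^{2\kappa-1}e^{-\ep\lambda^2}\int e^{-it'\lambda^2}d\nu(t').
\]
In case (ii) we may assume $x_0=e$ by homogeneity, and we define $\widehat g_\ep=|\cc|^2h_\ep$. In case (i) let $s_0=d(e,x_0)$, and define $\widehat g_\ep=|\cc|\cos(\lambda s_0-\vartheta)h_\ep$. In both cases
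\[
\|g_\ep\|_{H^\beta}^2\lesssim\int_1^\infty\lambda^{1-2\kappa}|h_\ep|^2d\lambda\lesssim\iint|W_{2\ep}(t-t')|\,d\nu(t)\,d\nu(t')\lesssim\Lambda.
\]

We claim that, for some $c>0$,
\[
e^{-itQ^2/4}S_tg_\ep(x_0)=c\int W_\ep(t-t')\,d\nu(t')+O(1).
\]
In case (ii) this follows from $\varphi_\lambda(0)=1$. In case (i), use \eqref{cos} and $2\cos^2u=1+\cos2u$. The error in \eqref{cos} contributes $O(\int_1^\infty\lambda^{2\kappa-2}d\lambda)=O(1)$, because $\kappa\le1/4$. The terms containing $e^{\pm2i\lambda s_0}$ are $O(1)$ by Lemma \ref{osc}, because $2\kappa-1=-2\beta$ and $1/4\le\beta<1/2$. This proves the claim, and \eqref{log} gives $|S_tg_\ep(x_0)|\gtrsim\Lambda$ on $E$.

On a compact subset of $S\times(\max E,\infty)$, the solution is, up to a unimodular factor, an average of integrals $\int e^{-(\ep-i\tau)\lambda^2}b(\lambda,x)\,d\lambda$ with $\tau\gtrsim1$. The amplitude $b$ vanishes for $\lambda\le1$. By \eqref{mean}, all its $\lambda$-derivatives are $O(\lambda^C)$ with one fixed exponent $C$. Each integration by parts gains a factor $\lambda^{-1}$, so these integrals are bounded uniformly in $\ep$. Thus $f_\ep=\Lambda^{-3/4}g_\ep$ has the required properties.
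\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The curves in \textup{(i)} and \textup{(ii)}.} We use Lebesgue's construction of a space-filling curve. Starting from $[1/3,2/3]$, repeatedly replace each interval by $2^m$ equally spaced subintervals of relative length $2^{-1/\alpha}$. This leaves gaps, since $m\alpha<1$. The limit set $E_0$ carries a measure as in Lemma \ref{block}.

Match the intervals of generation $k$ with the dyadic cubes of side $2^{-k}$ in $[0,1]^m$, respecting inclusion. This defines a surjection $\zeta_0:E_0\to[0,1]^m$. It is $\alpha$-H\"older, because points first separated at generation $k$ are at distance $\gtrsim2^{-k/\alpha}$. Extend $\zeta_0$ by zero outside $(0,1)$ and affinely on the remaining gaps. The extension is still $\alpha$-H\"older. Put
\[
\ell_j=j^{-1/\kappa},\quad t_j=\sum_{i>j}\ell_i,\quad E_j=t_j+\ell_jE_0,\quad
\zeta(t)=\sum_{j\ge1}\ell_j^\alpha\,\zeta_0\Big(\frac{t-t_j}{\ell_j}\Big).
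\]
The summands have the same H\"older constant and vanish outside the disjoint intervals $(t_j,t_{j-1})$. So $\zeta$ is $\alpha$-H\"older, $\zeta(0)=0$ and $\zeta(E_j)=[0,j^{-1/m}]^m$.

In case (ii), let $\gamma_x(t)=x+\zeta(t)$ in normal coordinates. In case (i), move $x$ along its ray from $e$ (any ray if $x=e$) so that $\rho(s,t)=s+\zeta(t)$. These families satisfy the required conditions. In case (i) we now identify points with their radii.

The indices $2^{m(k-1)}<j\le2^{mk}$ provide at least $2^{m(k-1)}$ cubes $\zeta(E_j)$ of side at least $2^{-k}$. Translates of these can cover any prescribed cube of side $1/2$. List the cubes of a tiling of $\R^n$, or of $[0,\infty)$ in case (i), each infinitely often. We obtain points $x_j$, positive in case (i), such that every $x$ lies in $x_j-\zeta(E_j)$ for infinitely many $j$. Therefore every curve $t\mapsto(\gamma_x(t),t)$ meets infinitely many of the sets $\Sigma_j=\{x_j\}\times E_j$.

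\emph{The datum in \textup{(i)} and \textup{(ii)}.} Let $\mathcal K_j=\{d(e,x)\le j\}\times[t_{j-1},t_0+j]$. By Lemma \ref{block}, we can choose $f_j\in H^\infty$ successively so that $\|f_j\|_{H^\beta}\le2^{-j}$ and $u_j(x,t)=S_tf_j(x)$ satisfies
\begin{equation}\label{glue}
|u_j|\ge j+\sum_{i<j}\|u_i\|_\infty\ \text{ on }\Sigma_j,\qquad
|u_j|\le2^{-j}\ \text{ on }\mathcal K_j\cup\bigcup_{i<j}\Sigma_i.
\end{equation}
Then $f=\sum f_j\in H^\beta$. The series $\sum u_j$ converges locally uniformly on $S\times(0,\infty)$, so its sum is continuous and equals $S_tf$. On $\Sigma_j$ its modulus is at least $j-1$. This proves (i) and (ii).

\emph{Case \textup{(iii)}.} Fix $j$. Take a smooth $\chi\ge0$ of integral $1$ supported in $[-j^{-1/2},j^{-1/2}]$, and put
\[
\widehat g_N(\lambda)=|\cc(\lambda)|N^{-1/2}\chi\big(N^{-1/2}(\lambda-N)\big).
\]
Then $\|g_N\|_{H^\beta}\lesssim_jN^{\beta-1/4}$. Let $1/j\le s\le j$ and $t=s/(2N)$. Insert \eqref{cos} and substitute $\lambda=N+N^{1/2}u$. The phase $t\lambda^2-\lambda s$ equals $-sN/2+su^2/2$, where $su^2/2\le1/2$, so its term has modulus $\gtrsim_j1$. The other term is $O_j(N^{-1/2})$ by integration by parts, and the error is $O_j(N^{-1})$. Hence $|S_tg_N(s)|\gtrsim_j1$ for large $N$. On any fixed compact subset of $S\times(0,\infty)$, integration by parts gives $S_tg_N=O_j(N^{-1})$.

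Take $f_j=N_j^{(1/4-\beta)/2}g_{N_j}$ with $N_j\ge j^2$ sufficiently large. Then $\|f_j\|_{H^\beta}\le2^{-j}$, and \eqref{glue} holds with
\[
\Sigma_j=\{(s,s/(2N_j)):1/j\le s\le j\},\qquad\mathcal K_j=\{s\le j\}\times[1/j,j].
\]
We conclude as before.
\end{proof}

\section{Results on Damek--Ricci spaces: radial data}

\begin{proof}[Proof of Theorem \ref{radial}]
By $\Hy2$, each $\rho(\cdot,t)$ is strictly monotone. The continuous function $\rho(r,t)-\rho(0,t)$ never vanishes and is positive at $t=0$. Hence $\rho(\cdot,t)$ is increasing, and
\begin{equation}\label{lower}
\rho(s,t)\gtrsim s.
\end{equation}

It suffices to estimate $S^{\ep(s)}_{t(s)}f$ at the radius $\rho_s=\rho(s,t(s))$, uniformly over simple functions $\ep(\cdot)$ and $t(\cdot)$. Put $g=\lambda^\beta|\cc|^{-1}\widehat f$, so that $\|g\|_2=\|f\|_{\dot H^\beta}$. By Cauchy--Schwarz, the frequencies $\lambda\le1$ contribute $O(\|g\|_2)$ pointwise.

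For $\lambda\ge1$ use \eqref{cos}, noting that $A(s)\lesssim A(\rho_s)$ by \eqref{lower}. After multiplication by $A(s)^{1/2}$, the error term is at most a constant times
\[
\int_1^\infty(1+\lambda s)^{-1}\lambda^{-\beta}|g(\lambda)|\,d\lambda\lesssim s^{\beta-1/2}\|g\|_2,
\]
which is square integrable on $(0,r)$. It remains to bound in $L^2(0,r)$ the operators
\[
P_\pm g(s)=\int_1^\infty e^{\pm i\lambda\rho_s+(it(s)-\ep(s))\lambda^2}\lambda^{-\beta}g(\lambda)\,d\lambda.
\]
Put $X=\rho_s-\rho_{s'}$, $\tau=t(s)-t(s')$ and $b=\min\{1,2\alpha\}$. Since $X$ and $\tau$ are bounded, $\Hy1$ and $\Hy2$ give
\[
|s-s'|\lesssim|X|+|\tau|^\alpha\lesssim(|X|+|\tau|^{1/2})^b.
\]
By Lemma \ref{osc}, the kernel of $P_\pm P_\pm^*$ is $O(|s-s'|^{-(1-2\beta)/b})$. Our hypotheses give $1-2\beta<b$, so Schur's test finishes the proof.
\end{proof}

The same proof applies on a small neighbourhood of $(s_0,0)$ with $s_0>0$, where \eqref{lower} holds by continuity.

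\section{Results on Damek--Ricci spaces: general data}

\subsection{A fractal $L^2$ estimate}
We work in normal coordinates, with Lebesgue measure and Euclidean balls $\mathcal B(z,r)$. Fix a cube $Y\subset\R^n$ with integer vertices, and let $Z=Y\times[4,5]$. For $z=(x,t)$ and $N\ge1$ put
\[
\Phi(z,y)=-\frac{d(x,y)^2}{4t},\qquad\mathcal Eg(z)=\int_Ye^{iN\Phi(z,y)}g(y)\,dy.
\]
In terms of Riemannian gradients and norms,
\begin{equation}\label{hj}
\nabla_x\Phi=\frac{\exp_x^{-1}y}{2t},\qquad\nabla_y\Phi=\frac{\exp_y^{-1}x}{2t},\qquad\partial_t\Phi=|\nabla_x\Phi|^2.
\end{equation}

\begin{theorem}\label{fractal}
Let $0<a\le n$. Let $\mu$ be a measure on $Z$ such that $\mu(\mathcal B(z,r))\le r^a$ for all $z$ and all $r\ge1/N$. Then for every $\delta>0$,
\[
\int|\mathcal Eg|^2d\mu\lesssim_\delta N^\delta\min\big\{N^{-\frac{na}{n+1}},\ N^{-\min\{a,n/2\}}\big\}\|g\|_2^2.
\]
\end{theorem}

\begin{proof}
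The second bound is the usual $TT^*$ estimate. By \eqref{hj}, $y\mapsto\eta=\nabla_x\Phi(z,y)$ is a diffeomorphism. For a unit vector $u=(u',u'')$, the function $y\mapsto u\cdot\partial_z\Phi=\langle u',\eta\rangle+u''|\eta|^2$ therefore has only nondegenerate critical points. By compactness, the same holds uniformly near $Y$ for $(\Phi(z,\cdot)-\Phi(z',\cdot))/|z-z'|$, provided $|z-z'|$ is small.

Split $Z$ into finitely many small pieces, and insert a smooth cutoff equal to $1$ on $Y$. On each piece, stationary phase bounds the $TT^*$ kernel by $C(1+N|z-z'|)^{-n/2}$. The integral of this against $d\mu(z')$ is $O(N^{-\min\{a,n/2\}}\log(2N))$, and Schur's test applies.

We now prove the first bound. Let $K$ be a large integer, to be chosen in terms of $\delta$, and let $L=K^3$. \emph{Implicit constants are independent of $K$ unless marked otherwise.} We may assume $N\ge K^8$.

Partition $Y$ into cubes $\tau$ of side $\sigma=K^{-j}$, for $1\le j\le j_*$, where $j_*$ is the largest integer with $NK^{-2j_*}\ge K^6$. To a cube of side $\sigma$ we attach the scale $R=N\sigma^2$. Thus $R\ge L^2$ always, and $R<K^8$ in the last generation. The \emph{children} $\theta$ of $\tau$ are its $K^n$ subcubes of side $\sigma/K$.

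\medskip
\emph{Step 1: Coordinates adapted to $\tau$.}
Let $y_\tau$ be the centre of $\tau$, and put $\xi=\partial_y\Phi(z,y_\tau)$. By \eqref{hj}, $(\xi,t)$ are global coordinates for $t>0$, with
\[
x=X(\xi,t)=\exp_{y_\tau}(2t\xi^\sharp),
\]
where $\xi^\sharp$ is the vector dual to $\xi$. We only use a fixed compact convex range of $(\xi,t)$. There the change of variables and its inverse have derivatives bounded uniformly in $\tau$. Set
\[
v=(v',v'')=(N\sigma\xi,Rt),\qquad y=y_\tau+\sigma\omega.
\]
Then $dz\asymp J\,dv$ with $J=N^{-n-1}\sigma^{-n-2}$. By Taylor's formula,
\begin{equation}\label{phase}
\Psi(v,\omega):=N\big(\Phi(z,y)-\Phi(z,y_\tau)\big)=v'\cdot\omega+R\,P(\xi,t,\omega),
\end{equation}
where each derivative of $P$ is bounded, uniformly in $\tau$, for $\omega\in[-1,1]^n$. It follows that
\begin{equation}\label{derivs}
\partial_{v'}\Psi=\omega+O(K^{-1}),\qquad\partial_v\Psi=O(1),\qquad\partial_v^2\Psi=O(R^{-1}),
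\end{equation}
and these estimates may be differentiated any number of times in $\omega$.

Let $\eta=\nabla_x\Phi(z,y)$ and $\eta_0=\nabla_x\Phi(z,y_\tau)$. Then $\partial_tX=-2\eta_0$. Regard $\Phi(z,y)-\Phi(z,y_\tau)$ as a function of $(\xi,t)$. Its $\xi_i$-derivative is $\langle\partial_{\xi_i}X,\eta-\eta_0\rangle$. By \eqref{hj}, its $t$-derivative is
\[
|\eta|^2-|\eta_0|^2-2\langle\eta_0,\eta-\eta_0\rangle=|\eta-\eta_0|^2.
\]
Rescaling gives the exact identity
\begin{equation}\label{parab}
\partial_{v''}\Psi(v,\omega)=\mathfrak q_v\big(\partial_{v'}\Psi(v,\omega)\big),
\end{equation}
where $\mathfrak q_v$ is a positive definite quadratic form, independent of $\omega$, with eigenvalues $\asymp1$.

A \emph{cell} of $\tau$ is a lattice cube $B$ of side $L$ in the variable $v$ whose concentric double $2B$ meets the $N^{-1}$-neighbourhood of $Z$. We also regard cells as sets of points $z$.

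Let $\omega_\theta$ be the centre of a child $\theta$ in the variable $\omega$. The coordinates adapted to $\theta$ are $(K^{-1}\partial_\omega\Psi(v,\omega_\theta),K^{-2}v'')$. They are $O(K^{-1})$-Lipschitz in $v$. So for large $K$, if $B$ is a cell of $\tau$ and $B'$ is a lattice cube of side $L$ for $\theta$, then
\begin{equation}\label{nest}
2B\cap B'\ne\emptyset\quad\Longrightarrow\quad2B\subset2B'.
\end{equation}
In particular, such a $B'$ is a cell of $\theta$.

\medskip
\emph{Step 2: A locally constant majorant.}
Let $\Omega=(-1/2,1/2)^n$ and $k=(n+1)^2$. Let $H$ be the dual of the Sobolev space $H^k(\Omega)$, with norm $\|\cdot\|$. For each child $\theta$ of $\tau$, define $F_\theta(v)\in H$ and a function $U_\tau$ by
\[
F_\theta(v):\ b\mapsto\int_\theta e^{i\Psi(v,\omega)}b(\omega)g(y)\,dy,\qquad U_\tau(z)=\Big\|\sum_\theta F_\theta(v)\Big\|.
\]
Then
\begin{equation}\label{major}
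|\mathcal E(g\mathbf 1_\tau)(z)|\le U_\tau(z),\qquad\|F_\theta(v)\|\lesssim U_\theta(z).
\end{equation}
For the first inequality take $b=1$. The second follows from
\[
\|b(\omega_\theta+\cdot/K)\|_{H^k(\Omega)}\lesssim\|b\|_{H^k(\Omega)}.
\]
To see this, use scaling for derivatives of order at least $n/2$, and Sobolev embedding for the lower ones.

Multiplication by a function has norm on $H$ bounded by a constant times its $C^k$ norm. So \eqref{derivs} gives
\begin{equation}\label{const}
\|F_\theta(v)\|\lesssim(1+|v-\tilde v|)^k\|F_\theta(\tilde v)\|,
\end{equation}
and the same holds for any sum of the $F_\theta$.

\medskip
\emph{Step 3: The broad--narrow inequality.}
Call a tuple $\vec\theta=(\theta_0,\dots,\theta_n)$ of children \emph{transversal} if
\[
\max_i|u\cdot(\omega_{\theta_i}-\omega_{\theta_0})|\ge C_0/K\quad\text{for every unit vector }u\in\R^n.
\]
Here $C_0$ is a large constant independent of $K$. Put $G_{\vec\theta}=\prod_i\|F_{\theta_i}\|^{1/(n+1)}$. We claim that for every cell $B$ of $\tau$, with norms taken in $dz$,
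\begin{equation}\label{bn}
\|U_\tau\|_{L^p(B)}^2\le C_\delta K^\delta\sum_\theta\|U_\theta\|_{L^p(2B)}^2+C_KJ^{2/p}\sum_{\vec\theta\text{ transversal}}\inf_BG_{\vec\theta}^2.
\end{equation}

Let $v_B$ be the centre of $B$, and let $M=\max_\theta\|F_\theta(v_B)\|$ be attained at $\theta_*$. Let $\Theta$ be the set of children with $\|F_\theta(v_B)\|\ge K^{-n}L^{-2k}M$. If $\Theta$ contains a transversal tuple, then \eqref{const} gives $\sup_BU_\tau\lesssim_KM\lesssim_K\inf_BG_{\vec\theta}$, and \eqref{bn} follows.

Suppose that it contains none. For $v\in B$, \eqref{const} gives
\[
\sum_{\theta\notin\Theta}\|F_\theta(v)\|\lesssim L^{-k}M\lesssim\|F_{\theta_*}(v)\|,
\]
so by \eqref{major} only $\sum_{\theta\in\Theta}F_\theta$ remains to be estimated.

The centres $\omega_\theta$, $\theta\in\Theta$, lie within $nC_0/K$ of an affine hyperplane. Indeed, if they do not lie in one, choose among them a simplex $\omega_{\theta_0},\dots,\omega_{\theta_n}$ of maximal volume. By Cramer's rule, every centre equals $\omega_{\theta_0}+\sum_ic_i(\omega_{\theta_i}-\omega_{\theta_0})$ with $|c_i|\le1$. This tuple is not transversal, which gives the hyperplane.

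Define $\tilde F_\theta(v)$, for all $v\in\R^{n+1}$, by replacing $\Psi$ in the definition of $F_\theta$ with
\[
\Psi(v_B,\omega)+(v-v_B)\cdot\partial_v\Psi(v_B,\omega).
\]
On $2B$ the two phases differ by $O(L^2/R)=O(1)$ in $C^k(\Omega)$. So on $2B$ any sum of the $F_\theta$ has norm comparable to that of the corresponding sum of the $\tilde F_\theta$. Moreover, $\tilde F_\theta$ satisfies \eqref{const} on all of $\R^{n+1}$.

Fix a Schwartz function $\varrho\ge0$ with $\varrho(0)>0$ and Fourier support in the unit ball. Let $\chi=\mathbf 1_B*K^{-2(n+1)}\varrho(\cdot/K^2)$. Then $\chi\lesssim1$ everywhere and $\chi\gtrsim1$ on $B$. Outside $2B$ we have $K^2\lesssim|v-v_B|^{2/3}$, so there $\chi(v)\lesssim_l|v-v_B|^{-l}$ for every $l$. Together with \eqref{const}, this gives
\[
\|\chi\tilde F_\theta\|_{L^p(\R^{n+1},dv;H)}\lesssim\|\tilde F_\theta\|_{L^p(2B,dv;H)}.
\]
By \eqref{derivs} and \eqref{parab}, the functions $\chi\tilde F_\theta$, $\theta\in\Theta$, satisfy the hypotheses of Lemma \ref{dec} with $\mathfrak q=\mathfrak q_{v_B}$. That lemma and \eqref{major} prove \eqref{bn}.

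In the last generation we use instead the following consequence of \eqref{const}:
\begin{equation}\label{last}
\|U_\tau\|_{L^p(B)}^2\lesssim_KJ^{2/p}\sum_\theta\inf_BG_{(\theta,\dots,\theta)}^2.
\end{equation}

\medskip
\emph{Step 4: The multilinear term.}
Assign a cell $B$ to $l\in\Z^n$ if $v_B'\in Rl+[0,R)^n$. Then $2B$ lies in the box
\[
\mathcal R_l=\{v:\ |v'-Rl|_\infty\le2R,\ 3R\le v''\le6R\}.
\]
We only consider those $l$ to which some cell is assigned. We claim that if $\vec\theta$ is transversal, or if $R<K^8$, then
\begin{equation}\label{multi}
\sum_l\|G_{\vec\theta}\|_{L^q(\mathcal R_l,dv)}^2\lesssim_{K,\delta}R^\delta\sigma^n\|g\|_{L^2(\tau)}^2.
\end{equation}

Regard the $\theta_i$ as subcubes of $\Omega$, and write $\mathcal Th(v)=\int e^{i\Psi(v,\omega)}h(\omega)\,d\omega$. The function $\tilde g(\omega)=\sigma^ng(y_\tau+\sigma\omega)$ satisfies $\|\tilde g\|_{L^2(\Omega)}^2=\sigma^n\|g\|_{L^2(\tau)}^2$. Extending $b\in H^k(\Omega)$ to a $2\pi$-periodic function and expanding in a Fourier series, we get
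\[
\|F_\theta(v)\|\lesssim\sum_{\iota\in\Z^n}(1+|\iota|)^{-k}|\mathcal T(e^{i\iota\cdot\omega}\tilde g\mathbf 1_\theta)(v)|.
\]
Since $k/(n+1)>n$, the triangle inequality reduces \eqref{multi} to
\begin{equation}\label{scalar}
\sum_l\Big\|\prod_i|\mathcal Th_i|^{\frac1{n+1}}\Big\|_{L^q(\mathcal R_l,dv)}^2\lesssim_{K,\delta}R^\delta\prod_i\|h_i\|_2^{\frac2{n+1}}
\end{equation}
for functions $h_i$ supported in $\theta_i$.

Choose $\chi_i\in C_c^\infty(2\theta_i)$ equal to $1$ on $\theta_i$. Let $h_{i,l'}$ be the Fourier projection of $h_i$ to $-Rl'+[0,R)^n$, so that $h_i=\sum_{l'}\chi_ih_{i,l'}$. Put
\[
h_i^l=\sum_{|l'-l|\le C}h_{i,l'},\qquad b_{i,l}=\sum_{l'}(1+|l-l'|)^{-n-1}\|h_{i,l'}\|_2.
\]
Then $\sum_lb_{i,l}^2\lesssim\|h_i\|_2^2$, and $\|\mathcal T(\chi_ih_i^l)\|_\infty\lesssim\|h_i^l\|_2\lesssim b_{i,l}$.

Let $C$ be large, $|l-l'|>C$, $v\in\mathcal R_l$ and $\zeta\in-Rl'+[0,R)^n$. By \eqref{phase}, the phase $\Psi+\zeta\cdot\omega$ has $\omega$-gradient of size $\asymp R|l-l'|$ and higher derivatives $O(R)$. Repeated integration by parts therefore gives
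\[
\mathcal Th_i=\mathcal T(\chi_ih_i^l)+O_K(R^{-k}b_{i,l})\quad\text{on }\mathcal R_l.
\]
Since $|\mathcal R_l|^{1/q}\asymp R^{n/2}$ and $k/(n+1)>n/2$, the errors contribute $O_K(\prod_ib_{i,l}^{1/(n+1)})$ to the $L^q(\mathcal R_l)$ norm. By H\"older's inequality in $l$, it remains to prove
\begin{equation}\label{onebox}
\Big\|\prod_i|\mathcal T(\chi_ih_i^l)|^{\frac1{n+1}}\Big\|_{L^q(\mathcal R_l,dv)}\lesssim_{K,\delta}R^{\delta/2}\prod_ib_{i,l}^{\frac1{n+1}}.
\end{equation}

This is trivial if $R<K^8$. In the transversal case, substitute $v=(Rl,0)+Ru$ and absorb $e^{iRl\cdot\omega}$ into $h_i^l$. The phase becomes $R$ times
\[
u'\cdot\omega+P(\sigma l+\sigma u',u'',\omega),
\]
which has uniformly bounded derivatives. By \eqref{derivs} and \eqref{parab}, its $u$-gradient is $(\phi(\omega),\mathfrak q_v(\phi(\omega)))$, where $\phi(\omega)=\omega+O(K^{-1})$ in $C^1$. The vectors in Lemma \ref{bct} are thus
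\[
\pm\det\big(\partial_\omega\phi(\omega^{(i)})\big)\,\big(-\nabla\mathfrak q_v(\phi(\omega^{(i)})),\,1\big),\qquad\omega^{(i)}\in2\theta_i.
\]
Since $\nabla\mathfrak q_v$ is linear, their determinant is comparable in modulus to that of the matrix with columns $\phi(\omega^{(i)})-\phi(\omega^{(0)})$. If $C_0$ is large, transversality shows that all singular values of this matrix are at least $1/K$. So Lemma \ref{bct} applies with $\nu\gtrsim K^{-n}$. Its factor $R^{-n/2}$ cancels the factor $R^{(n+1)/q}$ from the substitution. This proves \eqref{onebox}, and hence \eqref{multi}.

\medskip
\emph{Step 5: Iteration.}
Let $w(z)=N^{n+1}\mu(\mathcal B(z,1/N))$. Then $w\le N^{n+1-a}$, and $\int_{\mathcal B(z,r)}w\lesssim r^a$ for $r\ge1/N$. Define
\[
w_B=\|w\|_{L^{(n+1)/2}(2B)},\qquad I_\tau=\sum_{B\text{ cell of }\tau}w_B\|U_\tau\|_{L^p(B)}^2,
\]
with norms in $dz$. By \eqref{const}, $U_\tau(z)\asymp U_\tau(\tilde z)$ when $|z-\tilde z|\le1/N$. Since $2/(n+1)+2/p=1$, \eqref{major} and H\"older's inequality give
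\begin{equation}\label{start}
\int|\mathcal Eg|^2d\mu\lesssim_K\sum_\tau\int U_\tau^2\,w\,dz\le\sum_\tau I_\tau,
\end{equation}
where the sums run over the first generation.

Now multiply \eqref{bn} by $w_B$ and sum over $B$. Consider the first term, and let $B'$ run over the cells of $\theta$. Using $p\ge2$, then H\"older's inequality, \eqref{nest} and the bounded overlap of the sets $2B$, we find
\begin{align*}
\sum_Bw_B\|U_\theta\|_{L^p(2B)}^2&\le\sum_{B'}\ \sum_{B:\,2B\cap B'\ne\emptyset}w_B\|U_\theta\|_{L^p(2B\cap B')}^2\\
&\lesssim\sum_{B'}w_{B'}\|U_\theta\|_{L^p(B')}^2=I_\theta.
\end{align*}

For the second term, observe that in the variable $z$ the set $2B$ is covered by $O_K(\sigma^{-1})$ balls of radius $(N\sigma)^{-1}$. Similarly, $\mathcal R_l$ is covered by $O(\sigma^{-1})$ balls of radius $\sigma$. Both radii are at least $1/N$. Summing over the cells assigned to $l$, we obtain
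\begin{align*}
\sum_Bw_B^{n+1}&\lesssim\|w\|_\infty^{n-1}\Big(\sup_B\int_{2B}w\Big)\int_{\mathcal R_l}w\\
&\lesssim_KN^{(n+1-a)(n-1)}\cdot\sigma^{-1}(N\sigma)^{-a}\cdot\sigma^{a-1}=N^{n^2-1-na}\sigma^{-2}.
\end{align*}
We also have $\sum_B\inf_BG_{\vec\theta}^q\le\int_{\mathcal R_l}G_{\vec\theta}^q\,dv$, and $1/(n+1)+2/q=1$. Apply H\"older's inequality for each $l$, and then \eqref{multi}. Summing now over all cells of $\tau$,
\begin{align*}
J^{2/p}\sum_Bw_B\inf_BG_{\vec\theta}^2&\lesssim_{K,\delta}\big(J^{n-1}N^{n^2-1-na}\sigma^{-2}\big)^{\frac1{n+1}}N^\delta\sigma^n\|g\|_{L^2(\tau)}^2\\
&=N^{\delta-\frac{na}{n+1}}\|g\|_{L^2(\tau)}^2.
\end{align*}
The powers of $\sigma$ cancel because $(n+2)(n-1)+2=n(n+1)$. We have shown that
\[
I_\tau\le C_\delta'K^\delta\sum_\theta I_\theta+C_{K,\delta}N^{\delta-\frac{na}{n+1}}\|g\|_{L^2(\tau)}^2.
\]
In the last generation, \eqref{last} gives the same inequality without the first term.

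Fix $K$ so large that $C_\delta'\le K^\delta$, and iterate. Since $K^{2j_*}\le N$, the accumulated factor is at most $N^\delta$. The cubes of each generation partition $Y$, and there are $O(\log N)$ generations. So \eqref{start} is $O_\delta(N^{3\delta-na/(n+1)}\|g\|_2^2)$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The maximal estimate}
The next lemma connects the propagator with $\mathcal E$.

\begin{lemma}\label{kernel}
Let $b$ range over a bounded set of smooth functions supported in $[1/4,4]$. For $N\ge1$, let $k_t$ be the radial kernel of $b(D/N)e^{itD^2}$.
\begin{enumerate}
\item[(a)] If $s$ is bounded and $N|t|\ge1$, then $|k_t(s)|\lesssim_MN^n(N|t|)^{-M}$ for every $M$.
\item[(b)] If $4\le t\le5$, then
\[
k_{t/N}(s)=N^{n/2}e^{-iNs^2/(4t)}\,\Xi(s)+\tilde k(s).
\]
Here $\Xi$ is supported in $[1/2,51]$. Each derivative of $\Xi$, and the norm $\|\tilde k\|_{L^2(S)}$, is bounded uniformly in $N$, $t$ and $b$.
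\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{mean}, every $\lambda$-derivative of $b(\lambda/N)\varphi_\lambda(s)|\cc(\lambda)|^{-2}$ is $O(N^{n-1})$. Each integration by parts against $e^{it\lambda^2}$ gains a factor $(N|t|)^{-1}$.

(b) Put $\lambda=Nu$. For $s\le1$, insert the integral formula in \eqref{mean}. The phase is $N(uv+tu^2)$ with $|v|\le1$, and $v+2tu\ge1$. So $k_{t/N}(s)=O(N^{-M})$ for every $M$. For $s\ge1/2$, \eqref{hc} gives
\[
k_{t/N}(s)=N^{\frac{n+1}2}A(s)^{-1/2}\sum_\pm\int e^{iN(tu^2\pm su)}b_\pm(u,s)\,du,
\]
where the $b_\pm$ have uniformly bounded derivatives and vanish unless $1/4\le u\le4$. By nonstationary phase, the plus term is $O(A(s)^{-1/2}(Ns)^{-M})$. So is the minus term when $s\ge50$.

Take $\chi\in C_c^\infty(1/2,51)$ equal to $1$ on $[1,50]$. Everything except $\chi$ times the minus term can be put into $\tilde k$. Completing the square in that term gives
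\[
\Xi(s)=\chi(s)A(s)^{-1/2}N^{1/2}\int e^{iNtu^2}b_-\Big(u+\frac s{2t},s\Big)du.
\]
Differentiate under the integral sign and apply van der Corput's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Bounded frequencies contribute $O(\|f\|_2)$ pointwise, by Cauchy--Schwarz and Plancherel. Let $\psi\in C_c^\infty(1/4,4)$ be real, let $t(\cdot)$ and $\ep(\cdot)$ be simple functions on $V$, and put
\[
\mathcal Lf(x)=\big[\psi(D/N)e^{(it(x)-\ep(x))D^2}f\big]\big(\gamma_x(t(x))\big).
\]
By linearization and summation over dyadic $N$, it suffices to prove that
\begin{equation}\label{goal}
\|\mathcal L\|_{L^2(S)\to L^2(V)}^2\lesssim_\delta N^{2\beta_n(\alpha)+2\delta}.
\end{equation}
The functions $\psi(u)e^{-\ep N^2u^2}$ form a bounded set, so Lemma \ref{kernel} applies uniformly in $\ep$.

We first localize in time, in the spirit of \cite{L}. Let $V_j=\{x\in V:j\le Nt(x)<j+1\}$ and $\mathcal L_j=\mathbf 1_{V_j}\mathcal L$. The kernel of $\mathcal L\mathcal L^*$ at $(x,x')$ has the form $k_{t(x)-t(x')}$, evaluated at a bounded distance. By Lemma \ref{kernel}(a), it is $O_\delta(1)$ on the union of the sets $V_j\times V_{j'}$ with $|j-j'|>N^\delta+1$. For fixed $h$, the operator $\sum_j\mathcal L_j\mathcal L_{j+h}^*$ has norm at most $\sup_j\|\mathcal L_j\|^2$, because the $V_j$ are disjoint. Hence
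\begin{equation}\label{loc}
\|\mathcal L\|^2\lesssim_\delta1+N^\delta\sup_j\|\mathcal L_j\|^2.
\end{equation}

Fix $j$, and choose $Y$ to contain the Riemannian $52$-neighbourhood of $\gamma(V\times[-T,T])$. Put
\[
g=e^{i(j-4)D^2/N}f,\qquad z(x)=\big(\gamma_x(t(x)),\,Nt(x)-j+4\big).
\]
Then $\|g\|_2=\|f\|_2$, and $z(x)\in Z$ for $x\in V_j$. Apply Lemma \ref{kernel}(b) to the evolution of $g$. The amplitude $y\mapsto\Xi(d(\gamma_x(t(x)),y))$, multiplied by the volume density, is supported inside $Y$ and has derivatives bounded uniformly in $x$. Expanding it in the exponentials $e_l$ of the cube $Y$ gives
\begin{equation}\label{reduce}
|\mathcal L_jf(x)|\lesssim N^{n/2}\sum_{l\in\Z^n}(1+|l|)^{-n-1}|\mathcal E(e_lg)(z(x))|+\|f\|_2.
\end{equation}

Let $\mu$ be the image of the volume measure on $V_j$ under $z(\cdot)$. We claim that $\mu(\mathcal B(z,r))\lesssim r^a$ for $r\ge1/N$, with $a$ as in \eqref{exponents}. We may assume $r\le1$. If $z(x)\in\mathcal B(z,r)$, then $t(x)$ lies in a fixed interval of length $2r/N\le2r^2$. For two such points $x$ and $x'$, $\Hy3$ and $\Hy4$ give
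\[
d(x,x')\lesssim r+|t(x)-t(x')|^\alpha.
\]
Thus $\mu(\mathcal B(z,r))\lesssim(r+r^{2\alpha})^n$. If $\alpha<1/2$, we can also divide the time interval into $O(r^{2-1/\alpha})$ intervals of length $r^{1/\alpha}$. Each contributes $O(r^n)$, which gives the bound $r^{n+2-1/\alpha}$. This proves the claim.

Theorem \ref{fractal} and \eqref{reduce} now yield
\[
\|\mathcal L_j\|^2\lesssim_\delta1+N^{n+\delta}\min\big\{N^{-\frac{na}{n+1}},N^{-\min\{a,n/2\}}\big\}\lesssim N^{2\beta_n(\alpha)+\delta}.
\]
Together with \eqref{loc}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For sufficiency we work on countably many neighbourhoods on which the maximal estimates hold. In the radial case we may assume $\beta<1/2$. Choose $f_j\in H^\infty$, radial if $f$ is, with $\|f-f_j\|_{H^\beta}\le2^{-j}$. For almost every $x$ we have $M_\gamma(f-f_j)(x)\to0$ and $f_j(x)\to f(x)$. At such a point, $(\ep,t)\mapsto S_t^\ep f(\gamma_x(t))$ is a uniform limit of functions that are continuous on $[0,1]\times[-T,T]$. It therefore extends continuously to $\ep=0$, with value $f(x)$ at $(0,0)$.

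Necessity in (b) follows from Theorem \ref{counter}(ii). In (c), use Theorem \ref{counter}(iii) if $\beta<1/4$. If $1/4\le\beta\le1/2-\alpha$, then $\alpha\le1/4$ and Theorem \ref{counter}(i) applies.
\end{proof}

\section{Results on $\R^n$}

\begin{proof}[Proof of Theorem \ref{euclid}]
Sections 3--5 use only the properties of $S$ listed in Section 2.2. On $\R^n$ take $Q=0$, $A(s)=Cs^{n-1}$ and $\cc(\lambda)=C(i\lambda)^{-(n-1)/2}$, and let $\varphi_\lambda$ be the spherical mean of $e^{i\lambda x_1}$. Then \eqref{cfun} and \eqref{mean} are immediate, while \eqref{hc} and \eqref{cos} are the classical asymptotics of Bessel functions. This proves the first assertion.

On $\R$, radial functions are the even ones and $\varphi_\lambda(s)=\cos\lambda s$. The proof of Theorem \ref{counter}(i) applies unchanged. For $\alpha\le1/4$ it gives $f\in H^{1/2-\alpha}(\R)$ whose evolution is unbounded along $x+\zeta(t)$ as $t\downarrow0$, for every $x>0$. The necessity of $\beta\ge1/4$ follows in the same way from (iii).

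For sufficiency, we may assume $\beta<1/2$. Split the Fourier integral of a general $f$ into the ranges $|\lambda|\le1$ and $\pm\lambda>1$. The first part is bounded by Cauchy--Schwarz. The other two are the operators $P_\pm$ of Section 4, with $\rho(s,t)=\gamma_s(t)$. Their estimate used only $\Hy1$ and $\Hy2$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item We do not know whether $n/(2(n+1))$ is optimal on $S$ for $\alpha\ge1/2$. It is optimal on $\R^n$, but Bourgain's example uses the arithmetic of plane waves, and we have not been able to transfer it to negative curvature. The necessary condition proved here in this range is $\beta\ge1/4$.

\item For general data and $\alpha<1/2$, we do not claim that $\beta_n(\alpha)$ is sharp outside the range of Corollary \ref{cor}(b). Within that range, comparison with \cite{MSV} shows that arbitrary H\"older curves in $\R^n$ require strictly more regularity than the model curves.

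\item By \eqref{cos} and Cauchy--Schwarz, a radial $f\in H^\beta(S)$ with $\beta>1/2$ has an evolution that is continuous on $(S\setminus\{e\})\times\R$. So the exponent $1/2$ in the counter-example of \cite{D2} for wide approach regions cannot be raised for radial data.
\end{enumerate}

\end{document}
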